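\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Bochner-flat K\"ahler manifolds as cones over hyperplane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract:} We give a short proof of L.~David's theorem that
Bochner-flat K\"ahler manifolds are locally generalised K\"ahler cones.
The cone is obtained by moving a hyperplane section of the CR sphere
along a linear differential equation. The proof needs no curvature
computation and no classification, and it covers complex dimension two
as well. We also determine, in complex dimension at least three, the
isolated points at which the cone cannot be chosen restricted.

\section{Introduction}

A K\"ahler manifold is Bochner-flat when its curvature has no totally
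trace-free part. By the work of Webster \cite{web} and of Chern and
Moser \cite{chern}, such a manifold is locally the quotient of the CR
sphere by the Reeb field of a hermitian operator $A$ of Lorentzian
signature. These metrics were classified by Bryant \cite{bryant}, and
were studied through the sphere by David and Gauduchon \cite{paul}.

In \cite{david}, David extended the K\"ahler cone of a Sasaki manifold
by letting the Reeb field depend on the radius. She called the result a
generalised K\"ahler cone, and called it restricted when it satisfies
one further condition, recalled in Section \ref{cones}. Her main theorem
states that, in complex dimension bigger than two, every Bochner-flat
K\"ahler manifold is locally a restricted generalised K\"ahler cone.
Her proof, the only one we know of, computes the curvature of a general
cone, solves the Bochner-flatness equations, and matches the resulting
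families, case by case, with the local types of Bochner-flat metrics.
We go in the opposite direction, and build the cone directly from the
metric. We prove:

\begin{thm}\label{main}
Let $M$ be a Bochner-flat K\"ahler manifold of complex dimension
$n\geq 2$. Every point of $M$ has a neighbourhood isomorphic to a
generalised K\"ahler cone. For all points outside a closed discrete
subset of $M$, this cone can be chosen restricted.
\end{thm}

The argument of \cite{david} compares local types and does not keep
track of a base point. Theorem \ref{main} contains David's theorem, in
the strongest pointwise form which is true: for each $n\geq 3$ there are
Bochner-flat manifolds with a point no neighbourhood of which is a
restricted cone (Proposition \ref{sharp} and Section \ref{examples}).

The idea is to cut the sphere by the hyperplanes orthogonal to
$\exp(sA)e$, where $e$ is a spacelike vector and $s$ is real. The
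sections are CR spheres, which parallel transport identifies with one
another. They become the level sets of the cone, and the compressions of
$A$ to the hyperplanes give the Reeb fields. The cone is restricted when
$e$ is annihilated by a real quadratic polynomial in $A$, and such an
$e$ is found by factoring one real polynomial.

The only result we quote is the description of Bochner-flat manifolds as
quotients of the sphere (Theorem \ref{webster}), which is background
material in \cite{david} too. Moving a complex hypersurface by the
complexified Reeb flow is a known way of producing K\"ahler potentials;
see Stanton \cite{stanton}, Ezhov and Schmalz \cite{es}, and especially
Kol\'a\v{r}, Schmalz and Sykes \cite{kss}. The last paper moves a
hyperplane tangent to the sphere and obtains a canonical potential with
a critical point, whereas our hyperplane is transverse. The transport we
use is Kato's adiabatic transport \cite{kato}.

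Section \ref{basic} fixes the notation and contains a lemma of linear
algebra. In Section \ref{construction} we construct the cone and
complete the proof of Theorem \ref{main}. The remaining two sections are
not used in that proof: Section \ref{apex} identifies the exceptional
points and Section \ref{examples} gives examples.\\

\textit{Key words and phrases:} Bochner-flat metrics, generalised
K\"ahler cones, CR spheres, Sasaki structures.

\textit{Mathematics Subject Classification:} 53C55, 53C25, 32V05.

\section{Notations and earlier results}\label{basic}

\subsection{Generalised K\"ahler cones}\label{cones}

Let $(N,H,I)$ be a strongly pseudo-convex CR manifold. A Sasaki Reeb
field on $N$ is the Reeb field of a contact form $\theta$ with kernel
$H$, such that $d\theta(\cdot,I\cdot)$ is positive definite on $H$ and
the Reeb flow preserves $I$. Let $\{T_r\}$ be a smooth family of such
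fields, with $r$ in an open interval $\mathcal J\subset\mathbb R^{>0}$.
On $N\times\mathcal J$ put $V=r\partial_r$, let $T$ be the vector field
equal to $T_r$ on $N\times\{r\}$, and define
$$
J|_H=I,\qquad JV=T,\qquad JT=-V,\qquad
\omega=\tfrac14dd^Jr^2,\qquad g=\omega(\cdot,J\cdot),
$$
where $d^Jh=-dh\circ J$. Write $g(T,T)=r^2f$. Following \cite{david},
the open set $\{f>0\}$, with the structure $(\omega,J)$, is a
\emph{generalised K\"ahler cone}. It is \emph{restricted} if $T(f)=0$.

We shall use the variable $s=(r^2-1)/2$ and the fields $R_s=T_r/r^2$.
Positive constant multiples of Sasaki Reeb fields are Sasaki Reeb
fields, so a cone can be given equally well by the family $\{R_s\}$. Put
$R=T/r^2$ and $\vartheta=d^Js$. Since $V=r^2\partial_s$,
\begin{equation}\label{cone}
J\partial_s=R,\qquad \omega=\tfrac12d\vartheta,\qquad
f=r^2g(\partial_s,\partial_s).
\end{equation}
The form $\vartheta$ vanishes on $H$ and on $\partial_s$, and
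$\vartheta(R)=1$. On each level set of $s$ it is therefore the contact
form of $R_s$. The cone is restricted if and only if
$g(\partial_s,\partial_s)$ is constant along $R$.

\subsection{The K\"ahler quotients of the sphere}

We use the model of \cite{paul}, \cite{david}. Let $W$ be a complex
vector space with a hermitian form $(\cdot,\cdot)$ of signature
$(n+1,1)$, linear in the first argument. The null lines $[w]$ of $W$
form the CR sphere $\Sigma(W)$, of dimension $2n+1$. Once $w$ is chosen,
a tangent vector at $[w]$ is a vector $X\in W$, taken modulo
$\mathbb Cw$, with $\mathrm{Re}(X,w)=0$. The contact bundle has fibre
$w^\perp/\mathbb Cw$, with complex structure $i$. The hermitian form is
positive definite on this fibre, so every vector of
$w^\perp\setminus\mathbb Cw$ is spacelike.

For a hermitian operator $A$ of $W$, let $\Sigma_A\subset\Sigma(W)$ be
the open set where $(Aw,w)>0$. On it define
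$$
T^A=iAw,\qquad \eta_A(X)=\frac{\mathrm{Im}(X,w)}{(Aw,w)}.
$$
The flow $\exp(itA)$ of $T^A$ preserves $\eta_A$ and the CR structure,
$\eta_A(T^A)=1$, and
\begin{equation}\label{metric}
\tfrac12d\eta_A(X,iX)=\frac{(X,X)}{(Aw,w)},\qquad X\in w^\perp.
\end{equation}
Hence $T^A$ is a Sasaki Reeb field, with contact form $\eta_A$. Near any
point of $\Sigma_A$, let $\pi$ be the projection onto the local space
$M_A$ of trajectories of $T^A$. This space has a K\"ahler structure
$(\omega_A,J_A)$, for which $\pi^*\omega_A=\frac12d\eta_A$ and $\pi_*$
is a complex linear isomorphism on each fibre of the contact bundle.

\begin{thm}[Webster \cite{web}, Chern--Moser \cite{chern}]\label{webster}
Let $n\geq 2$. Each $M_A$ is Bochner-flat. Conversely, if $p$ is a point
of a Bochner-flat K\"ahler manifold of complex dimension $n$, there are
a hermitian operator $A$, a point $x\in\Sigma_A$, and a holomorphic
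isometry from a neighbourhood of $p$ onto an open subset of $M_A$ which
sends $p$ to $\pi(x)$.
\end{thm}

Indeed, a local primitive of the K\"ahler form defines a Sasaki manifold
whose Chern--Moser tensor is the Bochner tensor. If this tensor
vanishes, the Sasaki manifold is locally the CR sphere, and its Reeb
field is an infinitesimal automorphism $T^A$. See also \cite{paul} and
\cite[Sections 2 and 3]{kss}.

\subsection{A lemma on hermitian operators}

In what follows, a \emph{quadratic} polynomial means a monic polynomial
of degree two with real coefficients.

\begin{defn}
Let $x=[w]\in\Sigma_A$. A vector $e\in W$ is \emph{adapted} to $x$ if
$$
(e,e)>0,\qquad (w,e)=0,\qquad (Aw,e)\neq 0.
$$
It is \emph{quadratic} if $q(A)e=0$ for some quadratic polynomial $q$.
The point $x$ is an \emph{apex} if $\mathrm{Span}\{w,Aw\}=\ker q(A)$ for
some quadratic polynomial $q$.
\end{defn}

\begin{lem}\label{algebra}
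Every $x\in\Sigma_A$ has an adapted vector. It has a quadratic adapted
vector if and only if it is not an apex.
\end{lem}

\begin{proof}
Since $(w,w)=0\neq(Aw,w)$, the plane $E=\mathrm{Span}\{w,Aw\}$ has
signature $(1,1)$. So $E^\perp$ is positive definite and
$w^\perp=\mathbb Cw\oplus E^\perp$. The adapted vectors are thus the
vectors
\begin{equation}\label{adapted}
cw+u,\qquad 0\neq c\in\mathbb C,\quad 0\neq u\in E^\perp,
\end{equation}
which proves the first claim.

Let $Z=\mathrm{Span}\{w,Aw,A^2w,\dots\}$. It is non-degenerate, because
$Z^\perp\subset E^\perp$ is definite. The characteristic polynomial of
the hermitian operator $A|_Z$ is therefore real. Its degree is at least
two, so we can write it as $qh$, with $q$ quadratic.

Suppose that $Z\neq E$, so that $x$ is not an apex. Choose a non-zero
complex polynomial $\ell$, of degree at most one, such that
$$
e=\ell(A)h(A)w
$$
is orthogonal to $w$. Then $e\neq 0$, because $\deg(\ell h)<\dim Z$.
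Also $q(A)e=0$, whereas $q(A)w\neq 0$. Hence $e\notin\mathbb Cw$, and
$e$ is spacelike. If $(Aw,e)$ were zero, the relation $q(A)e=0$ would
give $(A^kw,e)=0$ for all $k$, and $e$ would lie in
$Z\cap Z^\perp=\{0\}$. So $e$ is adapted and quadratic.

Suppose that $Z=E$. Then $A$ preserves $E$ and $E^\perp$, and $q$ is the
only quadratic polynomial with $q(A)w=0$. The vector (\ref{adapted}) is
therefore quadratic if and only if $q(A)u=0$. Such a $u\neq 0$ exists if
and only if $\ker q(A)\neq E$, that is, if and only if $x$ is not an
apex.
\end{proof}

\section{The cone over a hyperplane section}\label{construction}

The following computation will take care of the condition $T(f)=0$.

\begin{lem}\label{derivative}
Let $e$ be spacelike and let $\Pi$ be the orthogonal projection onto
$e^\perp$. On the subset of $\Sigma(e^\perp)\cap\Sigma_A$ where
$(Aw,e)\neq 0$, consider the function
$$
\phi_e=\frac{|(Aw,e)|^2}{(e,e)(Aw,w)}.
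$$
The derivative of $\log\phi_e$ along the vector field $i\Pi Aw$ is
$-2\,\mathrm{Im}\dfrac{(A^2w,e)}{(Aw,e)}$. It vanishes if $e$ is
quadratic.
\end{lem}

\begin{proof}
Denote this derivative by a prime, so that
$w'=i\Pi Aw=iAw-i\frac{(Aw,e)}{(e,e)}e$. Then
$(Aw,w)'=2\,\mathrm{Re}\,(i\Pi Aw,\Pi Aw)=0$ and
$$
\frac{(Aw,e)'}{(Aw,e)}=i\,\frac{(A^2w,e)}{(Aw,e)}-i\,\frac{(Ae,e)}{(e,e)}.
$$
The last term is purely imaginary, and taking twice the real part gives
the formula. If $A^2e=aAe+be$ with $a,b\in\mathbb R$, then $(w,e)=0$
implies $(A^2w,e)=a(Aw,e)$, so the derivative is zero.
\end{proof}

\begin{prop}\label{build}
Let $e$ be adapted to $x\in\Sigma_A$. Then a neighbourhood of $\pi(x)$
in $M_A$ is isomorphic to a generalised K\"ahler cone over an open
subset of $\Sigma(e^\perp)$. If $e$ is quadratic, this cone is
restricted.
\end{prop}

\begin{proof}
For small real $s$, the vector $e_s=\exp(sA)e$ is spacelike, so the
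hyperplane $P_s=e_s^\perp$ has signature $(n,1)$. Let $\Pi_s$ be the
orthogonal projection onto $P_s$. For $u\in P_0$, let $w=U_su$ be the
solution of the linear equation
\begin{equation}\label{ode}
\dot w=\Pi_sAw-Aw=-\frac{(Aw,e_s)}{(e_s,e_s)}\,e_s,\qquad w|_{s=0}=u,
\end{equation}
where the dot denotes $\partial_s$. Since
$\frac{d}{ds}(w,e_s)=(\dot w+Aw,e_s)=0$, we have $w\in P_s$. Since
$\dot w$ is orthogonal to $P_s$, the product of two solutions is
constant. Thus $U_s:P_0\to P_s$ is a unitary isomorphism. The operators
$$
B_s=U_s^{-1}\Pi_sAU_s
$$
of $P_0$ are hermitian and satisfy
\begin{equation}\label{key}
(B_su,u)=(Aw,w),\qquad U_sB_su=Aw+\dot w.
\end{equation}

Let $N\times\mathcal I$ be a small neighbourhood of $(x,0)$ in
$\Sigma(P_0)\times\mathbb R$. On it $(B_su,u)>0$ and $(Aw,e_s)\neq 0$.
The Sasaki Reeb fields $R_s=T^{B_s}$ define $J$, $\vartheta$ and
$\omega$ on $N\times\mathcal I$, as in Section \ref{cones}. Put
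$$
\sigma([u],s)=[U_su],\qquad \Phi=\pi\circ\sigma:N\times\mathcal I\to M_A.
$$
Note that $\sigma_*\partial_s=\dot w$ lies in $w^\perp$, that is, in the
contact bundle. We check three properties of $\Phi$.

(1) \emph{It preserves the K\"ahler forms.} As $U_s$ is unitary, the
first relation (\ref{key}) shows that $\sigma^*\eta_A$ restricts to
$\eta_{B_s}$ on $N\times\{s\}$. It also vanishes on $\partial_s$. Hence
$\sigma^*\eta_A=\vartheta$ and $\Phi^*\omega_A=\frac12d\vartheta=\omega$.

(2) \emph{It is holomorphic.} On $H$, the map $\sigma_*$ is induced by
$U_s$, so it is complex linear with values in the contact bundle. By the
second relation (\ref{key}),
$$
\sigma_*R=iU_sB_su=T^A+i\,\sigma_*\partial_s.
$$
Applying $\pi_*$ gives $\Phi_*(J\partial_s)=J_A\Phi_*\partial_s$.

(3) \emph{It is a local diffeomorphism.} We have
$\sigma_*H=(w^\perp\cap e_s^\perp)/\mathbb Cw$, and $\sigma_*\partial_s$
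is a non-zero multiple of $e_s$. Together they span
$w^\perp/\mathbb Cw$ over $\mathbb C$. By (2), $\Phi_*$ is onto, and
both manifolds have real dimension $2n$.

After shrinking $N\times\mathcal I$, the map $\Phi$ is an isomorphism
from $(N\times\mathcal I,\omega,J)$ onto a neighbourhood of $\pi(x)$. In
particular $f>0$ on all of $N\times\mathcal I$, which proves the first
claim.

By (\ref{metric}) and (\ref{ode}),
$g(\partial_s,\partial_s)=\phi_{e_s}([w])$, while
$\sigma_*R=i\Pi_sAw$. If $e$ is quadratic then so is every $e_s$, and
Lemma \ref{derivative} shows that $g(\partial_s,\partial_s)$ is constant
along $R$. The cone is then restricted.
\end{proof}

\textbf{Proof of Theorem \ref{main}:} Let $p\in M$. By Theorem
\ref{webster} we may assume that $M=M_A$ and $p=\pi(x)$. By Lemma
\ref{algebra} and Proposition \ref{build}, a neighbourhood of $p$ is a
generalised K\"ahler cone, which can be chosen restricted unless $x$ is
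an apex.

The polynomial $q$ of an apex divides the characteristic polynomial of
$A$. So the apexes lie in finitely many planes $\ker q(A)$, of signature
$(1,1)$. The null lines of each such plane form a circle, invariant
under the flow of $T^A$. Consequently, all apexes close enough to $x$
lie on the local trajectory through $x$, and every point near $p$, other
than $p$, has a neighbourhood which is a restricted cone. The points of
$M$ without such a neighbourhood therefore have no accumulation point.
\qed

\section{The local geometry at an apex}\label{apex}

We now show that the exceptional set of Theorem \ref{main} does not come
from our method. The second step below is a version of Webster's
argument \cite{rigid} for placing a CR submanifold of the sphere in a
hyperplane.

\begin{prop}\label{sharp}
Let $n\geq 3$ and $x\in\Sigma_A$. Then $\pi(x)$ has a neighbourhood
isomorphic to a restricted generalised K\"ahler cone if and only if $x$
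is not an apex.
\end{prop}

\begin{proof}
Suppose that a neighbourhood of $\pi(x)$ is a restricted cone
$N\times\mathcal I$, with $N$ a small ball. By Lemma \ref{algebra} and
Proposition \ref{build}, it is enough to find a quadratic vector adapted
to $x$.

(1) \emph{Lifting the cone to the sphere.} Take a section $\sigma$ of
$\pi$ through $x$. The form $\sigma^*\eta_A-\vartheta$ is closed, so it
equals $dh$ for a function $h$ vanishing at $\pi(x)$. Composing $\sigma$
with the flow of $T^A$ for time $-h$, we arrange that
$\sigma^*\eta_A=\vartheta$. Write $\sigma=[w]$, where $w$ is a
$W$-valued function with $(Aw,w)=1$. Then
$X\mapsto Xw-i\vartheta(X)Aw$ is a complex linear isometry from each
tangent space of the cone onto $w^\perp/\mathbb Cw$. Let $Y,Y'$ denote
local sections of $H^{1,0}$ independent of $s$. We obtain
\begin{equation}\label{lift}
\bar Yw\in\mathbb Cw,\qquad \dot w\in w^\perp\setminus\mathbb Cw,\qquad
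Rw= i(Aw+\dot w)\ \ \mathrm{mod}\ w.
\end{equation}
For $X\in H$ we have $2\omega(\partial_s,X)=\dot\vartheta(X)=0$, so $H$
is the hermitian orthogonal of $\partial_s$. It follows that the bundle
$F=\{w,\dot w\}^\perp$ is spanned by $w$ and the vectors $Yw$. Since
$(Rw,w)=i$, the space $P=F+\mathbb C\,Rw$ is a hyperplane of signature
$(n,1)$. It is spanned by $w$ and its derivatives along $N$.

(2) \emph{The hyperplane $P$ is constant on each level set of $s$.} We
write $YF\subset F$ to mean that $Y$ maps sections of $F$ to sections of
$F$, and similarly for other inclusions. Differentiating
$\bar Yw\in\mathbb Cw$ in $s$ gives
$\bar Y\dot w\in\mathrm{Span}\{w,\dot w\}=F^\perp$. Thus
$\bar YF^\perp\subset F^\perp$. The identity
$Y(\xi,\zeta)=(Y\xi,\zeta)+(\xi,\bar Y\zeta)$ then gives $YF\subset F$.
Next,
$$
\bar YY'w=Y'\bar Yw+[\bar Y,Y']w=\vartheta([\bar Y,Y'])\,Rw
\ \ \mathrm{mod}\ F,
$$
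and $\bar YRw=R\bar Yw+[\bar Y,R]w\in P$. Hence $\bar YP\subset P$, and
$P=F+\mathbb C\,\bar Y'Y'w$ wherever $Y'\neq 0$.

Given a nowhere zero $Y$, choose a nowhere zero $Y'$ orthogonal to it on
the level set considered. This is possible because $H^{1,0}$ has rank
$n-1\geq 2$. Then $[Y,\bar Y']$ is a section of $H\otimes\mathbb C$, so
$$
Y\bar Y'Y'w=\bar Y'(YY'w)+[Y,\bar Y']\,Y'w\in P.
$$
Thus $YP\subset P$ as well. As $H$ and its brackets span $TN$, the claim
follows.

(3) \emph{The normal of $P$ is adapted and quadratic.} On the level set
through $\pi(x)$, write $P=e^\perp$ with $e$ constant and spacelike, and
let $\Pi$ be the orthogonal projection onto $P$. Since
$e\in F^\perp=\mathrm{Span}\{w,\dot w\}$, the vector $\dot w$ is a
non-zero multiple of $e$ modulo $w$. Since $Rw\in P$, the last relation
(\ref{lift}) determines this multiple:
$$
\dot w=-\frac{(Aw,e)}{(e,e)}\,e\ \ \mathrm{mod}\ w,\qquad
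Rw=i\Pi Aw\ \ \mathrm{mod}\ w.
$$
So $e$ is adapted to $x$, and $g(\partial_s,\partial_s)=\phi_e([w])$.
The cone being restricted, Lemma \ref{derivative} shows that the
function $a=(A^2w,e)/(Aw,e)$ is real on the level set. By (\ref{lift}),
$\bar Ya=0$, hence also $Ya=0$, and $a$ is constant. The constant vector
$A^2e-aAe$ is then orthogonal to $w$ and to its derivatives along $N$,
that is, to $P$. It therefore equals $be$, where
$b(e,e)=(A^2e,e)-a(Ae,e)$ is real. Thus $e$ is quadratic.
\end{proof}

\section{Examples}\label{examples}

Let $W=E\oplus\mathbb C^n$ be an orthogonal sum, with $E$ of signature
$(1,1)$. Suppose that $A$ preserves this splitting, equals
$\mathrm{diag}(k_1,\dots,k_n)$ on $\mathbb C^n$, and has characteristic
polynomial $t^2+d/2$ on $E$.\\

(i) {\it David's first family.} Let $e\in E$ be spacelike and not an
eigenvector of $A$. It is quadratic, and it is adapted to every point of
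$\Sigma(e^\perp)\cap\Sigma_A$. The function
$\nu=(Ae_s,e_s)/(e_s,e_s)$ satisfies $\dot\nu=-2\nu^2-d$. The transport
$U_s$ is the identity on $\mathbb C^n$, and $A|_E$ is trace-free, so
$B_s=\mathrm{diag}(-\nu,k_1,\dots,k_n)$. On
$\Sigma(e^\perp)=S^{2n-1}\subset\mathbb C^n$ we get
$$
T_r=r^2\sum_{j=1}^n(k_j+\nu)\left(x_j\frac{\partial}{\partial y_j}
-y_j\frac{\partial}{\partial x_j}\right).
$$
As a function of $r^2$, $\mu=-2\nu$ solves $\mu'=\frac12\mu^2+d$. We
recover the first family of cones of \cite{david}, together with the
Riccati equation found there from the curvature.\\

(ii) {\it An apex.} Take $k_1=\dots=k_n=0$. Let $\epsilon_0,\epsilon_1$
be an orthonormal basis of $E$, with $\epsilon_0$ timelike, and let
$A\epsilon_0=-\epsilon_0$ and $A\epsilon_1=\epsilon_1$. The vector
$w=\epsilon_0+\epsilon_1$ is null, $(Aw,w)=2$, and
$\mathrm{Span}\{w,Aw\}=E=\ker(A^2-\mathrm{Id})$. So $[w]$ is an apex. By
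Proposition \ref{sharp}, for $n\geq 3$ no neighbourhood of $\pi([w])$ in
the Bochner-flat manifold $M_A$ is a restricted generalised K\"ahler
cone.

\begin{thebibliography}{99}

\bibitem{bryant} R.~L.~Bryant, \emph{Bochner-K\"ahler metrics},
J. Amer. Math. Soc. \textbf{14} (2001), 623--715.

\bibitem{chern} S.~S.~Chern, J.~K.~Moser, \emph{Real hypersurfaces in
complex manifolds}, Acta Math. \textbf{133} (1974), 219--271.

\bibitem{david} L.~David, \emph{The Bochner-flat cone of a CR manifold},
Compositio Math. \textbf{144} (2008); arXiv:math/0512604.

\bibitem{paul} L.~David, P.~Gauduchon, \emph{The Bochner-flat geometry
of weighted projective spaces}, in: Perspectives in Riemannian Geometry,
CRM Proc. Lecture Notes \textbf{40}, Amer. Math. Soc., 2006, 109--156.

\bibitem{es} V.~Ezhov, G.~Schmalz, \emph{Explicit description of
spherical rigid hypersurfaces in $\mathbb C^2$}, arXiv:1305.4785.

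\bibitem{kato} T.~Kato, \emph{On the adiabatic theorem of quantum
mechanics}, J. Phys. Soc. Japan \textbf{5} (1950), 435--439.

\bibitem{kss} M.~Kol\'a\v{r}, G.~Schmalz, D.~Sykes, \emph{Canonical
Bochner--K\"ahler potentials via the Sasaki--K\"ahler correspondence},
arXiv:2609.03791.

\bibitem{stanton} N.~K.~Stanton, \emph{A normal form for rigid
hypersurfaces in $\mathbb C^2$}, Amer. J. Math. \textbf{113} (1991),
877--910.

\bibitem{web} S.~M.~Webster, \emph{On the pseudo-conformal geometry of a
K\"ahler manifold}, Math. Z. \textbf{157} (1977), 265--270.

\bibitem{rigid} S.~M.~Webster, \emph{The rigidity of C-R hypersurfaces
in a sphere}, Indiana Univ. Math. J. \textbf{28} (1979), 405--416.

\end{thebibliography}

\end{document}
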